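# The low temperature front of the multidimensional East model is a needle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth of the infected set $S(t)$ of the East process on $\mathbb Z^d_+$, $d\ge2$, as the vacancy density $q=2^{-\theta}$ vanishes. We determine the front velocity in every direction, uniformly up to the boundary of the orthant: it equals $2^{-\theta^2\Phi+O(\theta\log\theta)}$, where $\Phi$ is the value of an explicit quadratic minimisation problem. We then identify the low temperature shape. Every fixed direction other than the main diagonal is slower than the diagonal by at least a power of $q$, and the normalised infected set converges to a segment. The main tool is a conductance attached to each jump of a vacancy. It obeys a closed recursion up to a factor $4$, and it controls the velocities up to a factor $q^{o(1)}$.

## 1. Introduction

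In the East process each site $x$ is resampled at rate one, and becomes vacant with probability $q$, provided that one of its *predecessors* $x-e_1,\dots,x-e_d$ is vacant. It is a basic kinetically constrained model of glassy dynamics (see [HT]), and small $q$ corresponds to low temperature.

For $d=1$ the front of the process obeys a law of large numbers [Bl] and a central limit theorem [GLM]. For $d\ge2$, Chleboun, Faggionato and Martinelli [CFM1] found the leading order of the relaxation time, showed that on mesoscopic scales the diagonal is reached much earlier than the axes, and conjectured a limit shape. Linear growth was proved in [CFM2]. Couzinié and Martinelli [CM] began the study of the front velocity as a function of the direction when $q\to0$. Later work includes cutoff at high temperature [CaM], linear mixing for oriented models [Ch], and a shape theorem for the North-East model [LS].

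Here we complete the low temperature analysis of [CM] and determine what the infected set looks like.

### 1.1 Notation

- Logarithms are in base 2, $\theta=\log(1/q)$ and $p=1-q$.
- We write $\|\cdot\|$ for the $\ell_1$-norm, $\Delta=\{x\in\mathbb R^d_+:\|x\|=1\}$, $\mathbf 1=(1,\dots,1)$ and $\mathbf d=\mathbf 1/d$.
- We write $u\preceq v$ for the coordinatewise order, $u\prec v$ if moreover $u\ne v$, and $[u,v]=\{y:u\preceq y\preceq v\}$.
- A configuration $\eta$ is identified with its set of vacancies, and $\mu$ is the product measure with vacancy density $q$. A region without vacancies is *clean*.
- The positive constants $K,c$ may change from line to line. They depend only on $d$ unless stated otherwise. We always take $q$ small enough, depending on all fixed parameters.

### 1.2 The $d$-dimensional East process

The process lives on $\mathbb Z^d_+$ and the origin is always unconstrained. We construct it from independent Poisson clocks and coins. A ring is *legal* if the constraint holds when it occurs. Unless indicated otherwise, the initial configuration is clean.

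For a finite set $\Lambda$, let $c_z$ be the indicator that $z$ has a vacant predecessor in $\Lambda$. With $\nabla_zf(\xi)=f(\xi\cup\{z\})-f(\xi)$, set
$$\mathcal D_\Lambda(f)=\sum_{z\in\Lambda}\mu(c_z\operatorname{Var}_zf)=q\sum_{z\in\Lambda}\sum_{\xi\not\ni z}\mu(\xi)c_z(\xi)(\nabla_zf(\xi))^2 .$$

Suppose that $\Lambda$ contains $[u,v]$ whenever it contains $u$ and $v$. Let $\mathcal F_\Lambda$ be generated by the clocks and coins of the sites outside $\Lambda$ which precede some site of $\Lambda$. The orientation of the constraints gives the following standard fact.

**(O)** Given $\mathcal F_\Lambda$, the process in $\Lambda$ is an East chain with a time-dependent boundary condition. Its generators are reversible for $\mu$ and their Dirichlet forms dominate $\mathcal D_\Lambda$. Hence, if $\Lambda$ starts clean, the conditional law has density at most $p^{-|\Lambda|}$ with respect to $\mu$ at all times.

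For disjoint sets $A,B$ let $E_f(A,B)=\mu(1_{\{A\text{ not clean}\}}\operatorname{Var}_Bf)$. This is subadditive in $A$ and in $B$. If $M$ is disjoint from both and $\pi_M=1-p^{|M|}$, the two-block inequality [CMRT, Proposition 4.4] states that
$$\operatorname{Var}_{M\cup B}f\le \tfrac2{\pi_M}\,\mu_{M\cup B}\big(\operatorname{Var}_Mf+1_{\{M\text{ not clean}\}}\operatorname{Var}_Bf\big).\tag{1.1}$$
Consequently
$$E_f(A,B)\le\tfrac2{\pi_M}\big(E_f(A,M)+E_f(M,B)\big).\tag{1.2}$$

### 1.3 Structure of the paper

- Section 2 states the results.
- Section 3 introduces the conductances, and Section 4 relates them to infection times.
- Section 5 proves the three theorems. Section 6 proves Proposition 3.6, the main technical step.
- The Appendix contains the proofs of two rougher estimates.

## 2. The front evolution problem and main results

Let $\tau_x$ be the *infection time* of $x$, that is, the first time at which $\lfloor x\rfloor$ is vacant. Put $\tau_A=\min_{x\in A}\tau_x$ and $S(t)=\{x\in\mathbb Z^d_+:\tau_x\le t\}$. Following [CM], but normalising directions in $\ell_1$, define for $\mathbf x\in\Delta$
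$$\frac1{v_{\max}(\mathbf x)}=\liminf_{n\to\infty}\frac{\mathbb E\tau_{n\mathbf x}}n,\qquad \frac1{v_{\min}(\mathbf x)}=\limsup_{n\to\infty}\frac{\mathbb E\tau_{n\mathbf x}}n .$$
Define $\beta_i\in[0,\infty]$ by $\mathbf x_i=q^{\beta_i}\max_k\mathbf x_k$. With the convention $\infty\cdot0=0$, let
$$\Phi(\beta)=\min_{s\in\Delta}\sum_{i=1}^d\Big(\frac{s_i^2}2+\beta_is_i\Big).$$
The minimiser is $s_i=(s_*-\beta_i)_+$, where $s_*\in[1/d,1]$ is fixed by $\sum_is_i=1$. Thus
$$\Phi(\beta)=s_*-\frac12\sum_is_i^2=\int_0^\infty\Big(1-\sum_i(r-\beta_i)_+\Big)_+dr.\tag{2.1}$$

**Theorem 1.** *For $q$ small enough, for all $\mathbf x\in\Delta$ and for $v\in\{v_{\min},v_{\max}\}$,*
$$\big|\log(1/v(\mathbf x))-\theta^2\Phi(\beta)\big|\le K\theta\log\theta .$$

**Remark 2.1.** Theorem 1 of [CM] contains three results:

- the exponent $1/(2d)$ for fixed interior directions;
- an upper bound smaller than $1/2$ when $\max_i\beta_i$ stays below $1$;
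- for $d=2$, lower bounds at slopes $2^{-a\theta^2}$, which reach the one dimensional value $1/2$ when $a>1/4$.

For $d=2$ and slope $q^\beta$, our formula reads $\Phi=\frac12-\frac14(1-\beta)_+^2$. So the planar upper bound of [CM, Section 5.2] is sharp, and the one dimensional regime begins already at slope $q$. In any dimension, $\Phi=1/2$ exactly when all but one of the $\beta_i$ are at least $1$.

Theorem 1 does not distinguish between fixed interior directions. The next result does.

**Theorem 2.** *For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, for $q$ small enough,*
$$v_{\max}(\mathbf x)\le q^{c(\varepsilon)}\,v_{\min}(\mathbf d)\qquad\text{for all }\mathbf x\in\Delta\text{ with }\max_i\mathbf x_i\ge\tfrac1d+\varepsilon .$$

Let $r(t)=\max\{\|x\|:x\in S(t)\}$, and let $d_H$ be the Hausdorff distance.

**Theorem 3.** *For every $\varepsilon>0$,*
$$\lim_{q\to0}\limsup_{t\to\infty}\mathbb P\Big(d_H\big(S(t)/r(t),\ \{s\mathbf d:0\le s\le1\}\big)>\varepsilon\Big)=0 .$$

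**Remark 2.2.** We neither prove nor assume that a limit shape exists at fixed $q$. Theorem 3 shows that any such shapes, normalised to unit radius, converge to the diagonal segment.

**Remark 2.3.** The factor $q^{c}$ in Theorem 2 is far below the resolution of Theorem 1, so the two velocities cannot be estimated separately. Instead we express both through the same conductances, whose microscopic values are never computed. The comparison takes place on the dyadic scales just below the equilibrium distance $q^{-1/d}$ between vacancies.

## 3. The key tool: the conductance of a jump

### 3.1 Trees and their conductance

Let $u\prec v$. A *tree on $(u,v)$* is a binary tree whose nodes are pairs of sites and whose root is $(u,v)$. A node $(a,b)$ is a leaf if $\|b-a\|=1$. Otherwise it has children $(a,y)$ and $(y,b)$ for some $a\prec y\prec b$.

The *chain* $\chi$ of a leaf $(a,z)$ is the set of endpoints of the leaf and of its ancestors, with the *tip* $z$ marked. It is totally ordered and runs from $u$ to $v$. We set $|\chi|=\#\chi-2$, and we identify a tree with the set of its chains.

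**Definition 3.1.** For $w=v-u\succ0$, let
$$C(w)=\min\Big\{\sum_\chi q^{|\chi|}\rho(\chi)^2:\ \rho\ge0,\ \sum_{\chi\in T}\rho(\chi)\ge1\text{ for every tree }T\text{ on }(u,v)\Big\}.$$
We denote the minimiser by $\rho_{u,v}$.

Trees encode Bennett's reversible pebbling strategies [Be]; see [Kn, CDG] for the combinatorics in one dimension. Recursive flows for the East process were used in [CFM1]. The quantity $C$ is a discrete modulus, and it has the usual dual form [AP]:
$$\frac1{C(w)}=\min\sum_\chi q^{-|\chi|}P(\chi)^2.\tag{3.1}$$
Here the minimum is over random trees $T$, and $P(\chi)$ is the probability that $\chi\in T$. Indeed, Cauchy–Schwarz gives "$\le$". Conversely, let $P$ attain the minimum $R$. First order optimality shows that $\rho(\chi)=q^{-|\chi|}P(\chi)/R$ is admissible, and its energy is $1/R$.

**Lemma 3.2.** *$C$ is invariant under permutations of the coordinates, $C(e_i)=1$, and for $\|w\|\ge2$*
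$$\frac q4\sum_{0\prec y\prec w}C(y)\wedge C(w-y)\ \le\ C(w)\ \le\ q\sum_{0\prec y\prec w}C(y)\wedge C(w-y).\tag{3.2}$$

*Proof.* Only (3.2) needs an argument. Put $m_y=C(y)\wedge C(w-y)$.

For each $y$, select the pair among $(0,y)$ and $(y,w)$ with the smaller conductance. Extend its chains by the missing endpoint of $(0,w)$, and let them keep their optimal weights. The maximum of these weight functions over $y$ is admissible, and its energy is at most $q\sum_ym_y$.

For the lower bound, split the root at $y$ with probability $\pi_y\propto m_y$, and use optimal random trees for the two children. A given chain arises in at most two ways, since $y$ must be its second or its penultimate point. By (3.1),
$$\frac1{C(w)}\le\frac2q\sum_y\pi_y^2\Big(\frac1{C(y)}+\frac1{C(w-y)}\Big)\le\frac4{q\sum_ym_y}.\qquad\square$$

### 3.2 Every legal path contains a tree

Let $\Lambda$ be finite. Let $U$ be a set of *sources* outside $\Lambda$, regarded as permanently vacant. A *legal path* is a sequence of flips in $\Lambda$, each at a site with a vacant predecessor. A chain is *seen* at a step if that step flips its tip while all its other points are vacant. A tree is seen if all its chains are.

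**Lemma 3.3.** *Let $I$ be an interval of steps of a legal path. Suppose that the first or the last step of $I$ flips $v$, and that $v$ is vacant and unflipped at all other steps of $I$. Then there are a site $u\prec v$, vacant and unflipped throughout $I$, and a tree on $(u,v)$ which is seen during $I$.*

*Proof.* We use induction on $\|v\|$ and then on the length of $I$. If $I$ is a single step, take for $u$ a vacant predecessor of $v$.

Otherwise, let $b$ be the end of $I$ which does not flip $v$. Apply the statement to $I\setminus\{b\}$ to get $u$ and a tree $T$. If step $b$ does not flip $u$, we are done.

If it does, then $u$ and $I$ satisfy the hypothesis of the lemma. We get a site $u'\prec u$, vacant and unflipped throughout $I$, and a tree $T'$ on $(u',u)$ seen during $I$. Join $T'$ and $T$ under the root $(u',v)$. The chains of $T$ gain the point $u'$, which is always vacant. The chains of $T'$ gain the point $v$, which is vacant at every step of $I$ that flips another site. $\square$

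**Corollary 3.4.** *Suppose that a legal path starts clean, never has more than $m$ vacancies in $\Lambda$, and ends with a vacancy at $v$. Then there are $x_0\prec\dots\prec x_k=v$ in $\Lambda$, with $k\le2m$, such that $x_0$ has a predecessor in $U$ and a tree on each $(x_{i-1},x_i)$ is seen.*

*Proof.* Apply Lemma 3.3 to the interval from the last flip of $v$ to the end of the path. The resulting site is a source or a vacancy of the final configuration. Repeating this, we reach a source $u$ after at most $m$ trees.

In the last tree, the nodes containing $u$ are $(u,y_0),\dots,(u,y_n)$, with $\|y_n-u\|=1$. The sites $y_i$ are tips, so they lie in $\Lambda$. They belong to one seen chain, so $n<m$. Replace this tree by its subtrees on the pairs $(y_{i+1},y_i)$. $\square$

### 3.3 Estimates on the conductances

For $w\in\mathbb R^d_+$ with $\|w\|_\infty\ge1$, define
$$\Psi(w)=\int_0^{\log\|w\|_\infty}\Big(\theta-\sum_i(\log w_i-k)_+\Big)_+dk .$$

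**Proposition 3.5.** *Let $w=v-u\succ0$.*

*(a) There is $K_0$ such that, if $\sum_i\log(1+w_i)\le\theta-K_0$, then*
$$\log C(w)\le-(\theta-K_0)\log\|w\|+\tfrac12\sum_i\log^2(1+w_i).$$

*(b) If $\|w\|\le q^{-4}$ and $R=2^{\Psi(w)+K\theta\log\theta}$, then $C(w)\ge1/R$, and $E_f(\{u\},\{v\})\le R\,\mathcal D_{[u,v]}(f)$ for all $f$.*

The proof is in the Appendix. Define the *depth* of $w$ by $j(w)=\theta/d-\log\|w\|$, so that $q\|w\|^d=2^{-dj(w)}$. For $j(w)\ge\theta^{0.4}/2$ the proposition gives
$$\log C(w)\le-\frac{\theta^2}{2d}+\frac d2j(w)^2+K\theta,\tag{3.3}$$
$$\log C(w)\ge-\frac{\theta^2}{2d}+\frac d2j(w)^2-K\theta\log\theta\qquad\text{if }\max_iw_i\le2\min_iw_i.\tag{3.4}$$

Call $w$ a *top jump* if $\theta^{0.4}/2\le j(w)\le2\theta^{0.4}$. For $0<\zeta\le1/3$, set
$$\ell=\lfloor2^{\theta/d-\theta^{0.4}}\rfloor,\qquad\mathcal A_\zeta=\min\{C(w):\|w-\ell\mathbf 1\|_\infty\le\zeta\ell\},\qquad\varphi(w)=\frac{w_1}{\|w\|}.$$
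The next result is proved in Section 6.

**Proposition 3.6.** *For every $h\in(1/d,1)$ there are $\zeta,c>0$, depending on $h$, such that $C(w)\le q^c\mathcal A_\zeta$ for all top jumps with $\varphi(w)\ge h$.*

## 4. From conductances to infection times

### 4.1 Lower bounds on infection times

Given positive integers $\ell_1,\dots,\ell_d$, write $\hat w=(w_i/\ell_i)_{i\le d}$.

**Proposition 4.1.** *For $\delta\in(0,1)$ there is $K=K(d,\delta)$ with the following property. Suppose that $q\prod_i\ell_i\le1$, and let $\alpha$ be a linear form with coefficients in $[-1,1]$. Put*
$$C_*=2^{-\theta^3}+\max\{C(w):\|\hat w\|\le K,\ \alpha(\hat w)\ge\theta^{-4}\}.$$
*Then, for all $x\in\mathbb Z^d_+$,*
$$\mathbb E\,e^{-KC_*\tau_x}\le K\,e^{-\alpha(\hat x)+\delta\|\hat x\|}.$$

*Proof.* As in [CM], we trace the infection backwards using Laplace transforms. For $X\in\mathbb Z^d_+$ let $Q_X=\{x:\lfloor\hat x\rfloor=X\}$. Let $R=\lceil(d+2)/\delta\rceil$, and fix $X$ with $\|X\|\ge R$.

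Let $\Lambda$ be the union of the cells $Q_Y$ with $Y\preceq X$ and $\|X-Y\|<R$. It does not contain the origin, and $q|\Lambda|\le K$. Its outside predecessors lie in the cells with $Y\preceq X$ and $\|X-Y\|=R$. Call such a cell *slow* if $\alpha(X-Y)\ge d+1$, and *fast* otherwise. Let $U$ be the union of the slow cells.

*A test function.* Let $m=\lceil\theta^3\rceil$. Call a pair $u\prec v$ in $\Lambda$ *relevant* if $\alpha(\hat v-\hat u)\ge\theta^{-4}$. Give a length to each flip $\xi\leftrightarrow\xi\cup\{z\}$ that is legal with sources $U$:

- if $|\xi|\ge m$, the length is $1$;
- otherwise, it is the maximum of $\rho_{u,v}(\chi)$ over relevant pairs and their chains $\chi\subset\xi\cup\{z\}$ with tip $z$, or $0$ if there are none.

Every legal path from the clean configuration to a vacancy $v\in Q_X$ has length at least $1$. This is clear if the path ever has more than $m$ vacancies. Otherwise Corollary 3.4 applies, and $\alpha(\hat v-\hat x_0)\ge1$ because $x_0$ has a predecessor in a slow cell. So one of the pairs $(x_{i-1},x_i)$ is relevant. The chains of its tree have distinct tips, hence are seen at distinct steps, and their weights sum to at least $1$.

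Let $f$ be the distance from the clean configuration, truncated at $1$. Then $f=1$ whenever $Q_X$ is not clean. The Dirichlet form with sources $U$ satisfies
$$\mathcal D^U_\Lambda(f)\le|\Lambda|\frac{(q|\Lambda|)^m}{m!}+\sum_{(u,v)\text{ relevant}}q^2C(v-u)\le KC_* .$$

*A crossing estimate.* Consider the chain on $\Lambda$ with a time-dependent boundary condition whose vacancies lie in $U$, started from $\mu$. Let $M$ and $M^*$ be the Dynkin martingales of $f$ for this chain and for its time reversal on $[0,t]$. The forward–backward decomposition [LZ] reads
$$2\big(f(\eta_s)-f(\eta_0)\big)=M_s-M^*_t+M^*_{t-s}.$$
Both $M_t$ and $M^*_t$ have second moment at most $2t\mathcal D^U_\Lambda(f)$. We apply Doob's inequality and use $p^{-|\Lambda|}\le K$. It follows that the chain started clean infects $Q_X$ by time $t$ with probability at most $KtC_*$.

*The recursion.* Let $a(X)=\mathbb E\exp(-\lambda\tau_{Q_X})$. Suppose that $Q_X$ is infected before every fast cell. Then $\Lambda$ is clean at the $\mathcal F_\Lambda$-measurable time $\tau_U$, and from then until $\tau_{Q_X}$ it evolves as a chain of the kind just considered. By (O),
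$$a(X)\le\sum_{Y\text{ fast}}a(Y)+(e^{-\lambda t}+KtC_*)\sum_{Y\text{ slow}}a(Y).$$
Let $e^\kappa=2(R+1)^d$. Take for $t$ a small multiple of $1/C_*$ and for $\lambda$ a large multiple of $C_*$, so that the bracket is at most $e^{-\kappa(R+1)}$.

The function $\alpha'=\alpha-\delta\|\cdot\|$ is linear on $\mathbb R^d_+$. It satisfies $\alpha'(X-Y)\le-1$ for fast $Y$, and $\alpha'(X-Y)\le R$ for slow $Y$. Induction on $\|X\|$ gives $a(X)\le e^{\kappa R-\kappa\alpha'(X)}$, the case $\|X\|<R$ being trivial. Since $\kappa\ge1$ and $a\le1$, the claim follows. $\square$

### 4.2 Upper bounds on infection times

The first bound is rough but holds in all directions. It is proved in the Appendix.

**Lemma 4.2.** *If $x$ is vacant in the initial configuration $\eta$, $w\succ0$ and $q^{-2}\le\|w\|_\infty\le q^{-3}$, then*
$$(\mathbb E_\eta\tau_{x+w}^2)^{1/2}\le2^{\Psi(w)+K\theta\log\theta}.$$

Along the diagonal we need a bound that loses no power of $q$.

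**Proposition 4.3.** *For fixed $\zeta\in(0,1/3]$, we have $v_{\min}(\mathbf d)\ge2^{-3\theta^{0.9}}\ell\mathcal A_\zeta$.*

Write $\mathcal A=\mathcal A_\zeta$ and $m=\lceil\theta^{0.8}\rceil$. Given a base point $o$, define
$$B_k=o+k\ell\mathbf 1+[0,\zeta\ell)^d,\qquad\Lambda_k=o+(k-1)\ell\mathbf 1+[0,2\ell)^d .$$
Then $\Lambda_k\supset B_{k-1}\cup B_k$ and $q|\Lambda_k|\le2^{d-d\theta^{0.4}}$.

**Lemma 4.4.** *For every box $\Lambda\supset\Lambda_k$ and every $f$,*
$$E_f(B_{k-1},B_k)\le2^{\theta^{0.9}}\mathcal A^{-1}\mathcal D_\Lambda(f)+|B_k|\,\mu\big(f^21_{\{|\eta\cap\Lambda_k|>m\}}\big).$$

*Proof.* We use subadditivity in the second argument. When $\Lambda_k\setminus\{v\}$ has more than $m$ vacancies, we bound $\operatorname{Var}_vf$ by $\mu_v(f^2)$, which produces the last term. It remains to estimate
$$q\sum_{u\in B_{k-1},\,v\in B_k}\ \sum_\eta\mu(\eta)(\nabla_vf(\eta))^2,\tag{4.1}$$
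where $\eta$ contains $u$ but not $v$, and $|\eta\cap\Lambda_k|\le m$.

Take an optimal random tree on $(u,v)$ in (3.1), and let $D=\theta^3$. There are at most $(n+1)|\Lambda_k|^n$ chains with $|\chi|=n$, so $\sum_{|\chi|>D}q^{|\chi|}\le2^{-D}$. By Cauchy–Schwarz and (3.4), the tree has a chain with $|\chi|>D$ with probability less than $1/2$. Condition on having none. Then $\sum_\chi q^{-|\chi|}P(\chi)^2\le4/\mathcal A$.

Each tree gives a legal path from $\eta$ to $\eta\cup\{v\}$, obtained by *running* its root. Running a leaf $(a,z)$ flips $z$. Running a node $(a,b)$ split at $y$ means:

- running $(y,b)$, if $y\in\eta$;
- running $(a,y)$, $(y,b)$ and $(a,y)$ in this order, otherwise.

In both cases the net effect is to flip $b$. When a leaf with chain $\chi$ and tip $z$ is run, the configuration off $z$ is $\eta\cup S$ for some $S\subset\chi\setminus(\eta\cup\{z\})$. Each pair $(\chi,S)$ occurs at most once, because the two runs of $(a,y)$ differ in the state of $b$.

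Average over the tree and apply Cauchy–Schwarz with weights $q^{|S|}(Dq)^{|\chi|-|S|}$. The set $\chi\setminus\{u,z\}$ has $|\chi|$ points, so $\sum_SD^{|S|-|\chi|}\le(1+1/D)^{D}\le e$. We obtain
$$(\nabla_vf(\eta))^2\le\frac{4e}{\mathcal A}\sum_{\chi,S}q^{|S|}(Dq)^{|\chi|-|S|}\,c_z(\eta\cup S)\,(\nabla_zf(\eta\cup S))^2 .$$

Insert this in (4.1) and use $q^{|S|}\mu(\eta)\le\mu(\eta\cup S)$. Fix $\xi=\eta\cup S$ and $z$. There are at most $(1+m+D)^m$ choices of $\eta\subset\xi$, and then at most $m$ choices of $u$. The chain, and with it $v$, is then determined by its remaining $|\chi|-|S|$ points. Summing over these points contributes at most $(1+Dq)^{|\Lambda_k|}\le e$. Hence (4.1) is at most $4e^2m(1+m+D)^m\mathcal A^{-1}\mathcal D_\Lambda(f)$. $\square$

*Proof of Proposition 4.3.* Fix a diagonal site $x$ and put $o=x+\lceil q^{-2}\rceil\mathbf 1$. Let $\pi=1-p^{|B_0|}=2^{-O(\theta^{0.4})}$ and $N=\lceil\theta^3/\pi\rceil$. Group the blocks into stretches
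$$\Sigma_i=\bigcup_{iN\le k<(i+1)N}B_k .$$
Each stretch is clean with $\mu$-probability at most $e^{-\theta^3}$.

*One stretch.* Let $\Lambda$ be the smallest box containing $\Lambda_k$ for all $iN<k<(i+2)N$. It contains $\Sigma_i\cup\Sigma_{i+1}$, and $q|\Lambda|=2^{O(\theta^{0.4})}$. Let $G_i$ be the event that $\Sigma_{i+1}$ is clean and $\Sigma_i$ is not. If $\mu(f^2)=1$, comparing $f$ with its average over $\Sigma_{i+1}$ gives
$$\mu(f^21_{G_i})\le2E_f(\Sigma_i,\Sigma_{i+1})+2e^{-\theta^3}.$$
By subadditivity and repeated bisection with (1.2),
$$E_f(\Sigma_i,\Sigma_{i+1})\le N^2(4/\pi)^{\lceil\log2N\rceil}\sum_{iN<k<(i+2)N}E_f(B_{k-1},B_k).$$
The prefactor is $2^{O(\theta^{0.8})}$.

We apply these bounds and Lemma 4.4 to $f_t$, the square root of the density of the process in $\Lambda$ at time $t$, given $\mathcal F_\Lambda$. By (O), the relative entropy starts at $|\Lambda|\ln(1/p)$ and decreases at rate at least $4\mathcal D_\Lambda(f_t)$. Therefore $\int_0^\infty\mathcal D_\Lambda(f_t)\,dt\le q|\Lambda|$.

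The time $\tau_x$ is measurable for $\mathcal F_\Lambda$ and for every $\mathcal F_{\Lambda_k}$. So, again by (O), the box $\Lambda_k$ has more than $m$ vacancies at time $\tau_x+t$ with probability at most $2(q|\Lambda_k|)^m\le2^{-1.5\,\theta^{1.2}}$. Altogether, for every $T$,
$$\int_0^T\mathbb P(\eta_{\tau_x+t}\in G_i)\,dt\le t_*+2^{-\theta^{1.2}}T,\qquad t_*=2^{2\theta^{0.9}}/\mathcal A.\tag{4.2}$$

*Many stretches.* Let $n=\lceil2^{\theta^{1.1}}\rceil$ and $F=2^{\theta^2/(2d)+K\theta\log\theta}$, with $K$ large. Define
$$\sigma=\max_{y\in\Sigma_0}\tau_y,\qquad X=(\tau_{\Sigma_n}-\tau_x)_+,\qquad x'=o+\big((n+1)N\ell+\lceil q^{-2}\rceil\big)\mathbf 1 .$$
We have $N\ell\ll q^{-2}$, and $\Psi(w)=\theta^2/(2d)+O(\theta)$ when all coordinates of $w$ are of order $q^{-2}$. Lemma 4.2 and the strong Markov property therefore give
$$\mathbb E(\sigma-\tau_x)_+\le F,\qquad\mathbb EX^2\le(nF)^2,\qquad\mathbb E(\tau_{x'}-\tau_{\Sigma_n})_+\le F.$$

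An infected site shows the coin of its last legal ring. Integrating out these coins one at a time, starting from maximal sites, yields
$$\mathbb P(\sigma\le\tau_x+t\text{ and }\Sigma_0\text{ is clean at time }\tau_x+t)\le p^{|\Sigma_0|}\le e^{-\theta^3}.$$
If $X>t$, then at time $\tau_x+t$ either $\Sigma_0$ is clean or some $G_i$ with $i<n$ occurs. Taking $T=n^2F$ in (4.2), we get
$$\mathbb EX\le F+Te^{-\theta^3}+n\big(t_*+2^{-\theta^{1.2}}T\big)+\mathbb EX^2/T\le nt_*+4F.$$
By (3.3), $F\ll nt_*$. Hence $\mathbb E\tau_{x'}\le\mathbb E\tau_x+2nt_*$, while $\|x'-x\|\ge n\ell$. We iterate along the diagonal. A leftover piece of bounded length costs a bounded time, by Lemma 4.2. Thus $v_{\min}(\mathbf d)\ge\ell/(2t_*)$. $\square$

## 5. Proof of Theorems 1, 2 and 3

### 5.1 Proof of Theorem 1

*Lower bound on $v_{\min}$.* Let $L=2dq^{-2}$. By (2.1), $\Psi(L\mathbf x)=\theta^2\Phi(\beta)$. Rounding the coordinates, or multiplying $L$ by a factor in $[1,2]$, changes $\Psi$ by $O(\theta)$.

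Join the origin to $\lfloor n\mathbf x\rfloor$ through the sites $\lfloor kL\mathbf x\rfloor$, with a last step up to twice as long as the others. Lemma 4.2 and the strong Markov property give
$$1/v_{\min}(\mathbf x)\le2^{\theta^2\Phi(\beta)+K\theta\log\theta}.$$

*Upper bound on $v_{\max}$.* We may assume that $\mathbf x_1$ is the largest coordinate. Apply Proposition 4.1 with
$$\ell_i=1\vee\lfloor2^{(s_*-\beta_i)\theta}/\theta\rfloor,\qquad\alpha(w)=w_1,\qquad\delta=1/(4d).$$
We have $\hat{\mathbf x}_i\le2\hat{\mathbf x}_1$ for all $i$. Therefore $\alpha(\hat{\mathbf x})-\delta\|\hat{\mathbf x}\|\ge1/(2d\ell_1)$, and Jensen's inequality gives $v_{\max}(\mathbf x)\le K\ell_1C_*$.

The jumps in the definition of $C_*$ satisfy $\|w\|\ge\theta^{-4}\ell_1$ and $1+w_i\le K\ell_i$. Also $\prod_i\ell_i\le2^\theta/\theta$. So Proposition 3.5(a) applies, and
$$\log C_*\le-\theta^2\Big(s_*-\frac12\sum_is_i^2\Big)+K\theta\log\theta.$$
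Together with (2.1) and $\ell_1\le2^\theta$, this concludes the proof. $\square$

### 5.2 Proof of Theorem 2

We may assume that $1/d+\varepsilon\le1$. Let $h=1/d+\varepsilon/3$, and take $\zeta,c$ from Proposition 3.6. Apply Proposition 4.1 with $\ell_i=\ell$, $\alpha(w)=w_1-h\sum_iw_i$ and $\delta=\varepsilon/3$.

The jumps in the definition of $C_*$ are top jumps with $\varphi\ge h$. Hence $C_*\le2q^c\mathcal A_\zeta$. By symmetry, with $\lambda=K(\varepsilon)q^c\mathcal A_\zeta$,
$$\mathbb Ee^{-\lambda\tau_x}\le K(\varepsilon)\,e^{-\varepsilon\|x\|/(3\ell)}\qquad\text{whenever }\max_ix_i\ge(\tfrac1d+\varepsilon)\|x\|.\tag{5.1}$$
So $v_{\max}(\mathbf x)\le3\ell\lambda/\varepsilon$ for the directions in the theorem. Proposition 4.3 gives
$$6\ell\lambda/\varepsilon\le q^{c/2}\,v_{\min}(\mathbf d),\tag{5.2}$$
and the theorem follows. $\square$

### 5.3 Proof of Theorem 3

Write $v=v_{\min}(\mathbf d)$. We use (5.1), (5.2), the exponential Chebyshev inequality and a union bound. With probability tending to one as $t\to\infty$, every $x\in S(t)$ with $\|x\|\ge q^{c/2}vt$ satisfies $\max_ix_i<(1/d+\varepsilon)\|x\|$. For such $x$, the direction $x/\|x\|$ is within $2d\varepsilon$ of $\mathbf d$.

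By Markov's inequality along the diagonal, $r(t)\ge q^{c/4}vt$ with probability at least $1-2q^{c/4}$ for large $t$.

Finally, every infected site other than the origin has a predecessor that was infected earlier. So $S(t)$ contains a site of every integer norm up to $r(t)$. On the two events above, the Hausdorff distance is therefore $O(\varepsilon+q^{c/4}+1/r(t))$. Since $\varepsilon$ is arbitrary, the theorem follows. $\square$

## 6. Proof of Proposition 3.6

We follow the recursion (3.2) from a top jump down to depth $J$, and then back up. The round trip loses a constant factor at each scale. We show that one of two things happens. Either the descent stays in a narrow range of directions, and then the diagonal gains a larger constant factor at each scale. Or it finds a jump, almost as good, which points farther from the diagonal. The second alternative cannot be repeated indefinitely.

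Throughout, $J=\epsilon\theta$ with $\epsilon\in(0,1/(2d)]$ fixed, and $r_J=2^{\theta/d-J}$. Given constants $A>A'+2$, a *seed* is a cube $W\subset\mathbb Z^d_+$ with $a=\lfloor\theta^{-A}r_J\rfloor$ sites per side, together with a point $w'\in W$ such that $J\le j(w')\le J+A'\log\theta$. Its *value* is
$$V=\log\Big(a^{-d}\sum_{w\in W}C(w)\Big)-\frac d2j(w')^2-\frac{d+1}2J\log J .$$
The constants $K$ below depend only on $d$. Errors that are polylogarithmic in $\theta$ may depend on all fixed parameters, since they are $o(J)$.

### 6.1 Climbing from a seed

Let $\mathbf p(h)=\big(h,\frac{1-h}{d-1},\dots,\frac{1-h}{d-1}\big)$, so that $\mathbf p(1/d)=\mathbf d$.

**Lemma 6.1.** *Fix $\gamma\in(0,1)$ and $A\ge A'+K/\epsilon$. For every seed and every $h\in[1/d,\varphi(w')-\gamma]$,*
$$\log C(w)\ge V-KJ\log(2/\gamma)\qquad\text{whenever }\|w-d\ell\,\mathbf p(h)\|_\infty\le\gamma\ell/K .$$

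*Proof.* Write $r=\|w'\|$. Each of the three steps uses the lower bound in (3.2).

*Smoothing.* Let $Q=[9a,11a]^d$. By (3.3), (3.4) and the choice of $A$, we have $\min_QC\ge\max_WC$. Hence, on $W'=W+10a\mathbf 1$,
$$C\ge c_1:=\frac q4\sum_{y\in W}C(y).$$
The same bound holds on $Q$, and on the images of $W'$ under permutations of the coordinates. Let $\mathcal X$ be the set of centres of these cubes. Note that $qa^d\ge2^{-KJ}$.

*Filling the convex hull.* Let $m=\lceil(A+1)\log\theta\rceil$ and $a_i=(2-2/m)^ia/3$. Let $U_i$ be the set of sites within sup-distance $a_i$ of a sum of $2^i$ elements of $\mathcal X$. Each $w\in U_{i+1}$ is a sum of two elements of $U_i$ in at least $(a_i/m)^d$ ways. Thus
$$\min_{U_m}C\ge c_1\,2^{-O(\log^2\theta)}\prod_{i<m}q(2^ir)^d .$$
Every point of $2^m\operatorname{conv}\mathcal X$ is within $O(r)$ of a sum of $2^m$ centres, and $a_m\gg r$. So $U_m$ contains all sites of $2^m\operatorname{conv}\mathcal X$.

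*Doubling balls.* Up to an error $o(1)$, the set $r^{-1}\operatorname{conv}\mathcal X$ is the convex hull of $0$ and the permutations of $w'/r$. This hull contains $\mathbf p(\varphi(w'))$ and its permutations. Therefore $r^{-1}\operatorname{conv}\mathcal X$ contains the Euclidean ball of radius $c\gamma$ around $t\mathbf p(h)$, for every $t\in[\frac14,\frac12]$.

Choose such a $t$ and an integer $n$ with $2^{m+n}rt=d\ell$. Then $0\le n\le J$. For $i\le n$, let $\mathcal B_i$ be the ball with centre $2^{m+i}rt\,\mathbf p(h)$ and radius $2^{m+i}rc\gamma\,(1-\frac i{2J})$.

If $w\in\mathcal B_{i+1}$, the distance from $w/2$ to the complement of $\mathcal B_i$ is at least $1/(2J)$ times the radius of $\mathcal B_i$. The lens $\mathcal B_i\cap(w-\mathcal B_i)$ then contains at least $(2^{m+i}r\gamma)^dJ^{-(d+1)/2}/K$ sites. Consequently
$$\min_{\mathcal B_n}C\ge c_1\,(\gamma/2)^{KJ}J^{-(d+1)J/2}\prod_{i<m+n}q(2^ir)^d .$$
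Since $q(2^ir)^d=2^{-d(j(w')-i)}$, the product is at least $2^{-dj(w')^2/2-KJ}$. $\square$

### 6.2 Descending to a seed

Fix $h_0\in(1/d,1)$. Put $\alpha(w)=w_1-h_0\sum_iw_i$ and $\sigma(w)=\alpha(w)/\|w\|=\varphi(w)-h_0$.

**Lemma 6.2.** *Fix $B\ge4d$ and $\gamma,K_1>0$. There is $A'$ such that the following holds for every large enough constant $A$. Let $w_0$ be a top jump with*
$$\sigma(w_0)\ge\gamma\qquad\text{and}\qquad\log C(w_0)\ge-\frac{\theta^2}{2d}-K_1\theta\log\theta .$$
*Then there is a seed with $\sigma(w')>0$ and*
$$V\ge\log C(w_0)+J\log B-BJ\log\frac{\sigma(w')}{\sigma(w_0)}-KJ .$$

It is essential that $K$ does not depend on $B$.

*Proof.* We build a supersolution of the recursion. Let $K_2=K_2(d)$ be large, and define
$$G(j)=\int_1^j\Big(d\,x+\log\frac{BJ^{d/2}x^{1/2}}{K_2}\Big)\,\mathrm dx,\qquad\bar C(w)=2^{G(j(w))}\,\sigma(w)^{-BJ}\prod_{i=3}^d\Big(1+\frac{w_i}{\|w\|}\Big)^J .$$
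We set $\bar C(w)=\infty$ if $\sigma(w)\le0$.

Let $A_1$ be a constant. By (3.3), if $j(w)\ge\theta^{0.4}/2$ and $\sigma(w)<\theta^{-A_1}$, then
$$C(w)\le M_1\bar C(w),\qquad M_1=2^{-\theta^2/(2d)+K\theta}\,\theta^{-A_1BJ}.\tag{6.1}$$
Since $\log\bar C(w_0)=O(\theta)$, we can fix $A_1$ so large that $M_1\bar C(w_0)<C(w_0)$. Put $A'=A_1+2$ and
$$\mathcal R=\{\tfrac12\theta^{0.4}\le j\le J,\ \sigma\ge\theta^{-A_1}\},\qquad\mathcal S=\{J<j\le J+A'\log\theta,\ \sigma\ge\theta^{-A_1}\}.$$

For $w\in\mathcal R$ and $0\prec y\prec w$, select $y^*\in\{y,w-y\}$ as follows. If one of the two has norm less than $\theta^{-A'}\|w\|$, take the other. Otherwise take the one with the smaller $\bar C$.

**Claim.** *With $\nu=G'(j(w))$,*
$$\bar C(y^*)\le K2^\nu\bar C(w)\quad\text{for all }y,\qquad q\sum_y\bar C(y^*)\le\tfrac12\bar C(w).$$

*Proof of the claim.* We have $j(w)\le\nu\le(d+1)J$ and
$$q\|w\|^d2^\nu=BJ^{d/2}j(w)^{1/2}/K_2.\tag{6.2}$$
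Use the linear coordinates
$$t_1=\frac{\alpha(y)}{\alpha(w)},\qquad t_2=\frac{\|y\|}{\|w\|},\qquad t_i=\frac{\|y\|+y_i}{\|w\|+w_i}\quad(3\le i\le d).$$
The coordinates of $w-y$ are $1-t_i$, and $\mathrm dy\le K\|w\|^d\,\mathrm dt$. Set $b=BJ-(d-2)J-\nu$, so that $b\ge BJ/2\ge\nu$. For $t_1>0$,
$$\log\frac{\bar C(y)}{\bar C(w)}=-BJ\log t_1+b\log t_2+J\sum_{i\ge3}\log t_i+\kappa(t_2).\tag{6.3}$$
Here $\kappa$ is the Taylor remainder of $G$, and $0\le\kappa(t)\le d\log^2t$. Since $|\alpha(y)|\le\|y\|$, we also have
$$t_2\ge\theta^{-A_1}|t_1|,\qquad1-t_2\ge\theta^{-A_1}|1-t_1|.\tag{6.4}$$

*Degenerate splits.* Suppose that one part has norm less than $\theta^{-A'}\|w\|$. Then all coordinates of $y^*$ are $1+O(\theta^{-2})$, so $\bar C(y^*)\le2\bar C(w)$. Otherwise, if $t_1\ge1$, then (6.3) is at most $O(\log^2\theta)$ by (6.4). The case $t_1\le0$ is symmetric.

For all remaining splits, $0<t_1<1$. Average (6.3) for $y$ and for $w-y$, with weights $t_1$ and $1-t_1$. Writing KL for the binary relative entropy, this average equals
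$$\nu-\nu\,\mathrm{KL}(t_1|\tfrac12)-b\,\mathrm{KL}(t_1|t_2)-J\sum_{i\ge3}\mathrm{KL}(t_1|t_i)+t_1\kappa(t_2)+(1-t_1)\kappa(1-t_2).\tag{6.5}$$
It is an upper bound for $\log(\bar C(y^*)/\bar C(w))$. By (6.4), the last two terms are $O(\log^2\theta)$. Recall also that $\mathrm{KL}(s|t)\ge2(s-t)^2$.

*Non-central splits.* Call $y$ *central* if $t_1\in[\frac14,\frac34]$ and $t_2\in[\frac18,\frac78]$. Since $\nu\ge\theta^{0.4}/2$, the estimates above give $\bar C(y^*)\le2^{(1-c)\nu}\bar C(w)$ for every non-central $y$. There are at most $(2\|w\|)^d$ such $y$. By (6.2), they contribute $o(\bar C(w))$ to $q\sum_y\bar C(y^*)$.

*Central splits.* Here the $\kappa$-terms are at most $K$. The difference between (6.3) for $y$ and for $w-y$ is the sum of $b\log\frac{t_2}{1-t_2}$, a function of the other coordinates, and a term bounded by $K$. The minimum of the two lies below the average (6.5) by at least a quarter of the absolute difference. Hence, for some $t_2^*$ depending only on the other coordinates,
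$$\log\frac{\bar C(y^*)}{\bar C(w)}\le\nu+K-2\nu(t_1-\tfrac12)^2-\tfrac b2|t_2-t_2^*|-2J\sum_{i\ge3}(t_i-t_1)^2 .$$
This also holds for real $y$ within sup-distance $1$ of a central site. Over that distance $\bar C(y^*)$ changes by a factor at most $2$, because $\|w\|\ge q^{-1/(2d)}$. We may therefore replace the sum by an integral. Integrating first in $t_2$, the central contribution is at most
$$Kq\|w\|^d2^\nu\,\nu^{-1/2}\,b^{-1}J^{-(d-2)/2}\,\bar C(w)\le(K/K_2)\,\bar C(w).$$
Choosing $K_2$ large proves the claim. $\square$

Now let $Z=\sum_{w\in\mathcal S}C(w)/\bar C(w)$ and $M=M_1\vee\theta^{d+2}r_J^{-d}Z$. We show by induction on $\|w\|$ that $C\le M\bar C$ on $\mathcal R$.

Each $y^*$ lies in $\mathcal R$, or lies in $\mathcal S$, or is covered by (6.1). Each site occurs as $y^*$ at most twice. So (3.2), the claim and (6.2) give
$$C(w)\le q\sum_yC(y^*)\le\tfrac12M\bar C(w)+2Kq2^\nu Z\,\bar C(w)\le M\bar C(w).$$
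Apply this to $w_0$. Because $M_1\bar C(w_0)<C(w_0)$, we obtain
$$Z\ge\theta^{-d-2}\,r_J^d\,C(w_0)/\bar C(w_0).$$

Cover $\mathcal S$ by at most $(2r_J/a)^d$ cubes of side $a$. If $A\ge A_1+A'+2$, then $\bar C$ varies by a factor at most $2$ on the part of $\mathcal S$ in any one cube. So there are a cube $W$ and a point $w'\in W\cap\mathcal S$ with
$$a^{-d}\sum_{w\in W}C(w)\ge\theta^{-d-3}\,C(w_0)\,\bar C(w')/\bar C(w_0).$$
Finally, $G(j(w_0))=o(\theta)$, the product in the definition of $\bar C$ lies in $[1,2^{dJ}]$, and
$$G(j(w'))\ge\frac d2j(w')^2+\frac{d+1}2J\log J+J\log B-KJ.\qquad\square$$

### 6.3 Conclusion

Let $h_0=(h+1/d)/2$ and $\gamma=h-h_0=h_0-1/d$. Let $K\ge3$ be large enough for both lemmas. Put $\zeta=\gamma/K$ and $\mathcal A=\mathcal A_\zeta$. Fix $B\ge4d$ with
$$\log B\ge K+K\log(2/\gamma)+3,$$
and let $\delta=\gamma/(3B)$. None of these constants depends on $\epsilon$.

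Suppose that $w_0$ is a top jump with
$$\varphi(w_0)\ge h,\qquad\log C(w_0)>\log\mathcal A-\epsilon\theta.\tag{6.6}$$
By (3.4), Lemma 6.2 applies and provides a seed with $\varphi(w')>h_0$. We take $A$ large enough for Lemma 6.1 as well. That lemma, applied in the direction $\mathbf p(1/d)$, gives
$$\log\mathcal A\ge\log C(w_0)+3J-BJ\log\frac{\sigma(w')}{\sigma(w_0)} .$$
If $\sigma(w')\le(1+1/B)\sigma(w_0)$, the right side is at least $\log C(w_0)+J$, which contradicts (6.6). Hence $\varphi(w')\ge\varphi(w_0)+3\delta$.

We also have $\sigma(w')/\sigma(w_0)\le1/\gamma$. Apply Lemma 6.1 again, in the direction $\mathbf p(\varphi(w')-\delta)$ and with $\delta$ in place of $\gamma$. This gives a top jump $\tilde w$ with
$$\varphi(\tilde w)\ge\varphi(w_0)+\delta,\qquad\log C(\tilde w)>\log\mathcal A-K_3\epsilon\theta,$$
where $K_3\ge1$ depends only on $d$ and $h$. So $\tilde w$ satisfies (6.6) with $K_3\epsilon$ in place of $\epsilon$.

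Let $n=\lceil1/\delta\rceil$ and $c=K_3^{-n}/(2d)$. If (6.6) held with $\epsilon=c$, then $n$ iterations would produce a jump with $\varphi>1$. This is impossible, and Proposition 3.6 follows. $\square$

## Appendix

**Proof of Proposition 3.5(a).** Let $H$ be the binary entropy. We first show that, for $y,y'\ge0$, $t\in(0,1)$ and $L=\log(1+y+y')$,
$$t\log^2(1+y)+(1-t)\log^2(1+y')\le L^2-2H(t)L+K.\tag{A.1}$$
Put
$$a=(L-\log(1+y))\wedge(2-\log t),\qquad b=(L-\log(1+y'))\wedge(2-\log(1-t)).$$
The left side of (A.1) is at most
$$t(L-a)^2+(1-t)(L-b)^2\le L^2-2L\big(ta+(1-t)b\big)+K.$$
If $a=2-\log t$, then $ta\ge H(t)$, and similarly for $b$. Otherwise $2^{-a}+2^{-b}=1+2^{-L}$, and Jensen's inequality gives $ta+(1-t)b\ge H(t)-\log(1+2^{-L})$. This proves (A.1).

Let $\bar C$ be the claimed upper bound on $C$, and let $\Sigma=\sum_i\log(1+w_i)$. For $0\prec y\prec w$ take $t=\|y\|/\|w\|$. If $K_0$ is large enough, (A.1) gives
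$$t\log\bar C(y)+(1-t)\log\bar C(w-y)-\log\bar C(w)\le(\theta-K_0-\Sigma)H(t)+K_0\le\theta-\Sigma .$$
There are at most $2^\Sigma$ choices of $y$, so $q\sum_y\bar C(y)\wedge\bar C(w-y)\le\bar C(w)$. Since $\bar C(e_i)\ge1$, induction with (3.2) concludes the proof. $\square$

**Proof of Proposition 3.5(b).** Bisecting at single sites in (1.2) and (3.2) proves both bounds, for every $w$, with
$$R=(4/q)^{\lceil\log\|w\|\rceil}.\tag{A.2}$$

To improve on this, let $b_i(w)=1+\lfloor w_i/\theta\rfloor$. Consider pairs of boxes $A,B$, with at most $b_i(w)$ sites in direction $i$, such that $w$ joins the upper corner of $A$ to the lower corner of $B$. Let $R(w)$ be the least number, not smaller than $1/C(w)$, such that $E_f(A,B)\le R(w)\mathcal D_\Lambda(f)$ for all these pairs, all boxes $\Lambda\supset A\cup B$ and all $f$. If $\|w\|<\theta$, the boxes are single sites, and (A.2) gives $R(w)\le2^{K\theta\log\theta}$.

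If $\|w\|\ge\theta$, place a box $M$ with sides $b_i(w)$ midway between $A$ and $B$, and apply (1.2). Then cut each of the three boxes into at most $4^d$ smaller ones and use subadditivity. In (3.2), restrict the sum to a box of the same size around $w/2$. We obtain
$$R(w)\le\frac K{1\wedge q\prod_ib_i(w)}\,\max\Big\{R(w'):\ \big|w'_i-\tfrac12w_i\big|\le\tfrac2\theta w_i+1\ \text{ for all }i\Big\}.$$
The iteration reaches a norm below $\theta$ within $\log\|w\|+K$ steps. After $k=O(\theta)$ steps, the current vector $w'$ satisfies $b_i(w')\ge(1+2^{-k}w_i)/(K\theta)$. Hence
$$\log R(w)\le\sum_{0\le k\le\log\|w\|+K}\Big(\theta-\sum_i(\log w_i-k)_+\Big)_++K\theta\log\theta\le\Psi(w)+K\theta\log\theta.\qquad\square$$

**Proof of Lemma 4.2.** We adapt the argument of [CM, Section 3.1], which builds on [CFM2] and on the distinguished vacancy of [AD]. Regard $-e_1$ as a permanent vacancy facilitating the origin. Let $v=x+w$, $n=\lceil q^{-1}\log^2t\rceil$ and $V=x-[0,n]^d$.

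Place a marker at $x$. At each legal ring at the marked site, move the marker to a vacant predecessor chosen by a fixed rule. The marked site is always vacant. So if $V$ is clean at time $s$, the marker has already left $n$ sites of $V$, and all of them are occupied. The coins used at a site from the marker's departure onwards do not affect the trajectory of the marker. Integrating them out, starting from $x$, gives $\mathbb P_\eta(V\text{ is clean at time }s)\le p^n$.

Thus, with probability at least $1-2p^n$, some $u\in V$ is vacant for a total time at least $t/(2|V|)$ in $[0,t]$. Let $y=u+e_i$, where $w_i=\|w\|_\infty$; if $u=-e_1$, take $y=0$ instead. Let $\Lambda=[y,v]$. The site $y$ is unconstrained whenever $u$ is vacant.

If $f$ vanishes whenever $v$ is vacant, then (1.1) gives
$$\mu(f^2)=q^{-1}\mu(\operatorname{Var}_vf)\le2q^{-2}R\,\big(\mu(\operatorname{Var}_yf)+\mathcal D_\Lambda(f)\big),$$
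where $R\ge1$ is the constant for the jump $v-y$ from Proposition 3.5(b) or from (A.2). Given $\mathcal F_\Lambda$, the chain killed at $\tau_v$ is a contraction in $L^2(\mu)$. It contracts at rate at least $q^2/(2R)$ while $u$ is vacant. Therefore
$$\mathbb P_\eta(\tau_v>t)\le2e^{-\log^2t}+\sum_{u\in V}q^{-|\Lambda|}\exp\Big(-\frac{q^2t}{4R|V|}\Big).$$

Let $T=2^{\Psi(w)+K'\theta\log\theta}$ with $K'$ large, and let $t\ge T$.

- If $\log^2t\le1/q$, then $|V|,|\Lambda|\le q^{-K}$ and $\Psi(v-y)\le\Psi(w)+K\theta$. The sum is then at most $e^{-t/T}$.
- Otherwise $1/q$, $|V|$ and $|\Lambda|$ are bounded by powers of $\log t$. By (A.2), the sum is at most $e^{-\sqrt t}$.

Integrating the tail gives $\mathbb E_\eta\tau_v^2\le KT^2$. $\square$
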